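\documentclass[10pt]{article}
\usepackage[margin=0.95in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\title{Every planar reduced body lies in a disk of radius $\Delta$\\ centered on its boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every reduced convex body $R$ in the Euclidean plane has a boundary point $p$ with
\[
 \max_{x\in R}\|x-p\|=\Delta(R),
\]
where $\Delta$ denotes thickness. This confirms a conjecture of Lassak that was previously known for polygons. The same statement holds in every normed plane and on the two-dimensional sphere. We also construct a Euclidean reduced body for which $p$ is unique. The proofs are elementary and rest on a fixed-point property of farthest points in convex position.
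\end{abstract}

\section{Introduction}
We work in $\mathbb R^2$ with a norm $\|\cdot\|$, whose unit disk is $B$. Put $u_\theta=(\cos\theta,\sin\theta)$ and $v_\theta=(-\sin\theta,\cos\theta)$. For a \emph{convex body} $C$, that is, a compact convex set with interior points, let
\[
 h_C(\theta)=\max_{x\in C}x\cdot u_\theta,\qquad w_C(\theta)=h_C(\theta)+h_C(\theta+\pi).
\]
Since $w_C$ is the support function of the difference body $C-C$, the \emph{thickness} of $C$ can be written in two ways:
\begin{equation}\label{eq:thickness}
 \Delta(C)=\min_\theta\frac{w_C(\theta)}{h_B(\theta)}=\max\{t: tB\subseteq C-C\}.
\end{equation}
Following Heil \cite{Heil}, we call $R$ \emph{reduced} if all other convex bodies inside $R$ have smaller thickness. Every convex body contains a reduced body of the same thickness, so reduced bodies are the test cases for many extremal problems; see \cite{LM}.

In the Euclidean plane a reduced body cannot be much larger than its thickness. Lassak showed that its diameter is at most $\sqrt2\,\Delta$ \cite{L1990} and that it fits in a disk of radius $\Delta/\sqrt2$ \cite{L2003}. In dimension three and higher there are no such bounds \cite{L2003}. Lassak conjectured \cite{L2003} (see also \cite{Fab}) that every reduced body $R$ in the Euclidean plane satisfies
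\begin{equation}\label{eq:conj}
 R\subseteq p+\Delta(R)\,B\qquad\text{for some }p\in\partial R.
\end{equation}
We call such a $p$ a \emph{covering point}. The radius cannot be lowered for any convex body, because every boundary point is at distance at least $\Delta$ from the opposite supporting line.

For a body of constant width, every boundary point is a covering point. For the regular triangle, only the midpoints of the sides are. Fabi\'nska \cite{Fab} proved \eqref{eq:conj} for all reduced polygons. Her theorem was carried over to reduced spherical polygons by Musielak \cite[Theorem 5.1]{Mus}, and to ordinary reduced polygons in the hyperbolic plane by S\'agmeister \cite[Theorem 6.7]{Sag}. A general reduced body may mix segments with curved arcs, and to our knowledge the conjecture has remained open for such bodies.

In this note we prove \eqref{eq:conj} for all reduced bodies in all normed planes (Theorem~\ref{thm:normed}), and we prove its analogue for all reduced bodies on the sphere $S^2$ (Theorem~\ref{thm:sphere}). The argument has two steps. Among any $2n$ points in convex position, there is one for which the point $n$ places further on is a farthest point. Reducedness lets us choose these points so that they nearly span $R$, while points $n$ places apart are at distance nearly $\Delta$. No description of the boundary of $R$ is needed.

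The conclusion cannot be strengthened to give a second covering point: Theorem~\ref{thm:unique} provides a Euclidean reduced body with exactly one. In the hyperbolic plane the statement fails for general reduced bodies, as we recall in Section~\ref{sec:relation}.

\section{Farthest points}
In this section $C$ is a convex body in a normed plane, in an open hemisphere, or in the hyperbolic plane, and $d$ is the distance. Each of these spaces has a model in the affine plane in which straight segments are shortest paths. For the hemisphere this is central projection, and for the hyperbolic plane it is the Klein model.

Points $p_1,\dots,p_N\in\partial C$ are \emph{in cyclic order} if $p_i=\gamma(t_i)$ for a homeomorphism $\gamma\colon\mathbb R/\mathbb Z\to\partial C$ and numbers $t_1\le\dots\le t_N\le t_1+1$. Repetitions are allowed.

If $w,x,y,z$ are in cyclic order, then the diagonals $[w,y]$ and $[x,z]$ of the possibly degenerate convex quadrilateral $wxyz$ have a common point $o$. Adding $d(w,z)\le d(w,o)+d(o,z)$ and $d(x,y)\le d(x,o)+d(o,y)$ gives the \emph{quadrangle inequality}
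\begin{equation}\label{eq:quad}
 d(w,y)+d(x,z)\ge d(w,z)+d(x,y).
\end{equation}
By a cyclic shift, the left side is also at least $d(w,x)+d(y,z)$.

It is classical that \eqref{eq:quad} makes farthest neighbors move monotonically around a convex polygon \cite{AKMSW}. We combine this with the extremal argument behind Tarski's fixed-point theorem \cite{Tarski}.

\begin{lemma}\label{lem:far}
Let $p_1,\dots,p_{2n}\in\partial C$ be in cyclic order, with indices read modulo $2n$. Then there is an $i$ such that
\[
 d(p_i,p_j)\le d(p_i,p_{i+n})\qquad\text{for all }j.
\]
\end{lemma}

\begin{proof}
For integers $i,j$ put $M(i,j)=d(p_i,p_j)$. Say that $j$ is \emph{farthest for} $i$ if it maximizes $M(i,\cdot)$.

Choose $a\le b\le a+2n$ so that $M(a,b)$ is the largest value of $M$. If $b<a+n$, replace $(a,b)$ by $(b,a+2n)$. We may therefore assume that
\[
 a+n\le b\le c,\qquad\text{where }c=a+2n.
\]
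Note that $M(b,c)=M(a,b)$.

Call $i\in[a,b]$ \emph{good} if some $j\in[i+n,c]$ is farthest for $i$. The index $a$ is good, with $j=b$. Let $i$ be the largest good index, and let $j$ be as in the definition. We claim that $j=i+n$, which proves the lemma.

Suppose that $j\ge i+1+n$. Then $i+1\le c-n\le b$. Choose $k\in[i+1,i+2n]$ farthest for $i+1$. There are three cases.

\emph{(i)} If $j\le k\le c$, then $k$ shows that $i+1$ is good.

\emph{(ii)} If $k<j$, then $i\le i+1\le k\le j\le i+2n$, and \eqref{eq:quad} gives
\[
 M(i,k)+M(i+1,j)\ge M(i,j)+M(i+1,k).
\]
Since $M(i,j)\ge M(i,k)$, we get $M(i+1,j)\ge M(i+1,k)$. So $j$ is farthest for $i+1$, and $i+1$ is good.

\emph{(iii)} If $k>c$, then $i+1\le b\le c\le k\le i+1+2n$, and \eqref{eq:quad} gives
\[
 M(i+1,c)+M(b,k)\ge M(i+1,k)+M(b,c).
\]
Since $M(b,c)\ge M(b,k)$, the index $c$ is farthest for $i+1$. As $c\ge j\ge i+1+n$, again $i+1$ is good.

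Each case contradicts the choice of $i$.
\end{proof}

\section{Thickness chords}
Let $R$ be a convex body in a normed plane. Its face with outer normal $u_\theta$ is a segment $[x_\theta,x_\theta+\ell_\theta v_\theta]$ with $\ell_\theta\ge0$. For $0\le s\le1$ put
\[
 p(\theta,s)=x_\theta+s\ell_\theta v_\theta.
\]
As $(\theta,s)$ increases lexicographically through $[0,2\pi)\times[0,1]$, this point travels once counterclockwise around $\partial R$, possibly with pauses. Since $v_{\theta+\pi}=-v_\theta$, we have
\begin{equation}\label{eq:difference}
 p(\theta,s)-p(\theta+\pi,s)=x_\theta-x_{\theta+\pi}+s(\ell_\theta+\ell_{\theta+\pi})v_\theta.
\end{equation}
For fixed $\theta$, the right side runs through the face of $R-R$ with outer normal $u_\theta$. Hence every boundary point of $R-R$ has the form \eqref{eq:difference}.

The next lemma is a variant of the known fact that the extreme points of a reduced body lie on supporting lines of minimal width, and it uses the same device of cutting off a cap \cite{L1990,LM}. We need the chords to come from the single ordered family above.

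\begin{lemma}\label{lem:chord}
Let $R$ be reduced with $\Delta(R)=1$, let $e$ be an exposed point of $R$, and let $\delta>0$. Then there is a pair $(\theta,s)$ with
\[
 \|p(\theta,s)-e\|\le\delta,\qquad \|p(\theta,s)-p(\theta+\pi,s)\|\le1+\delta.
\]
\end{lemma}

\begin{proof}
Translate $R$ so that $0$ is an interior point, and let $f$ be a linear functional whose maximum on $R$ is attained only at $e$. For $0<t<1$ put
\[
 R_t=\{x\in R: f(x)\le(1-t)f(e)\}.
\]
Then $(1-t)R\subseteq R_t\subsetneq R$. By compactness we can fix $t$ so small that $R\setminus R_t\subseteq e+\delta B$ and $1/(1-t)\le1+\delta$.

Since $R$ is reduced, $\Delta(R_t)<1$. By \eqref{eq:thickness} there is a point $b\in B$ outside $R_t-R_t$. As $B\subseteq R-R$ and $b\ne0$, we can write $b=\lambda y$ with $y\in\partial(R-R)$ and $0<\lambda\le1$. The set $R_t-R_t$ is convex and contains $(1-t)(R-R)$. It follows that $\lambda>1-t$ and that $y\notin R_t-R_t$. The first fact gives $\|y\|\le1/\lambda\le1+\delta$.

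Write $y=p(\theta,s)-p(\theta+\pi,s)$. By the second fact, one of these two points lies in $R\setminus R_t$, and so within $\delta$ of $e$. Replacing $\theta$ by $\theta+\pi$ if necessary finishes the proof.
\end{proof}

\section{Covering}
\begin{theorem}\label{thm:normed}
Every reduced body $R$ in a normed plane has a covering point. Equivalently,
\[
 \min_{p\in\partial R}\ \max_{x\in R}\|x-p\|=\Delta(R).
\]
\end{theorem}

\begin{proof}
We may assume that $\Delta(R)=1$. Fix $\delta>0$. By Straszewicz's theorem \cite{Schneider}, $R$ is the closed convex hull of its exposed points. So there are exposed points $e_1,\dots,e_n$ with
\[
 R\subseteq\conv\{e_1,\dots,e_n\}+\delta B.
\]

Apply Lemma~\ref{lem:chord} to each of them. Reduce the resulting angles modulo $\pi$, which at most exchanges the two ends of a chord. Then list the pairs in lexicographic order as $(\theta_1,s_1),\dots,(\theta_n,s_n)\in[0,\pi)\times[0,1]$, and put
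\[
 p_i=p(\theta_i,s_i),\qquad p_{i+n}=p(\theta_i+\pi,s_i)\qquad(1\le i\le n).
\]
The points $p_1,\dots,p_{2n}$ are in cyclic order, and $\|p_i-p_{i+n}\|\le1+\delta$ for every $i$. Each $e_m$ lies within $\delta$ of some $p_j$, so
\[
 R\subseteq\conv\{p_1,\dots,p_{2n}\}+2\delta B.
\]

By Lemma~\ref{lem:far}, there is an $i$ such that every $p_j$ lies in $p_i+(1+\delta)B$. Hence
\[
 R\subseteq p_i+(1+3\delta)B,\qquad p_i\in\partial R.
\]
Let $\delta\to0$. Since $\partial R$ is compact, these centers have a limit point $p\in\partial R$, and $R\subseteq p+B$.
\end{proof}

\begin{remark}
In particular, the circumradius of a reduced body in a normed plane is at most its thickness. This bound is sharp over all norms. In the $\ell_1$ plane, the triangle with vertices $(0,0)$, $(1,0)$, $(0,1)$ has thickness $1$ and diameter $2$. It is reduced: a subbody of thickness $1$ must contain a horizontal and a vertical unit segment, and the legs are the only such segments.
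\end{remark}

\section{The sphere}
We use Lassak's definitions \cite{L2015,Lsurvey}. A convex body on $S^2$ is a closed convex subset of an open hemisphere with interior points. Let $H(g)$ be the closed hemisphere centered at $g$. For $g\ne\pm h$, the \emph{lune} $H(g)\cap H(h)$ is bounded by two semicircles. Its thickness is the distance between their midpoints, which equals $\pi-d(g,h)$. The thickness $\Delta(C)$ is the least thickness of a lune containing $C$, and reduced bodies are defined as before.

We need three known facts, all collected in \cite{Lsurvey}.
\begin{itemize}
\item[(S1)] If a lune of thickness $\Delta(C)$ contains the convex body $C$, then the midpoints of both bounding semicircles belong to $C$ \cite{L2015}.
\item[(S2)] Every extreme point of a reduced body $R$ is the midpoint of a bounding semicircle of some lune of thickness $\Delta(R)$ that contains $R$ \cite[Theorem 4]{L2015}.
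\item[(S3)] A reduced body with $\Delta(R)\ge\pi/2$ has constant width, and its diameter is $\Delta(R)$ \cite{Lsurvey}.
\end{itemize}

The polar $R^\circ=\{g:R\subseteq H(g)\}$ is again a convex body. The lunes of thickness $\Delta(R)$ containing $R$ correspond to the \emph{diametral pairs} of $R^\circ$. These are the pairs $\{g,h\}\subseteq R^\circ$ at distance $\diam R^\circ=\pi-\Delta(R)$, and they lie on $\partial R^\circ$.

\begin{lemma}\label{lem:pairs}
If $\Delta(R)<\pi/2$, then any two distinct diametral pairs of $R^\circ$ are disjoint and separate each other on $\partial R^\circ$.
\end{lemma}

\begin{proof}
Put $\Lambda=\diam R^\circ$, so that $\cos\Lambda<0$. Suppose that $\{g,h\}$ and $\{g,h'\}$ are diametral pairs with $h\ne h'$. The point $m=(h+h')/|h+h'|$ lies in $R^\circ$, and
\[
 g\cdot m=\frac{2\cos\Lambda}{|h+h'|}<\cos\Lambda.
\]
This contradicts the definition of $\Lambda$, so distinct diametral pairs are disjoint.

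If $\{g,h\}$ and $\{g',h'\}$ do not separate each other, we may name the points so that $g,h,g',h'$ are in cyclic order. The quadrangle inequality gives
\[
 d(g,g')+d(h,h')\ge d(g,h)+d(g',h')=2\Lambda.
\]
Then $\{g,g'\}$ is also a diametral pair, which contradicts disjointness.
\end{proof}

\begin{theorem}\label{thm:sphere}
Every reduced body $R\subset S^2$ has a boundary point $p$ such that $d(p,x)\le\Delta(R)$ for all $x\in R$.
\end{theorem}

\begin{proof}
By (S3) we may assume that $\Delta=\Delta(R)<\pi/2$. Let $E$ be a finite non-empty set of extreme points of $R$. Choose a lune as in (S2) for each point of $E$, and discard repetitions. This leaves $n$ distinct diametral pairs of $R^\circ$.

List their $2n$ points in cyclic order on $\partial R^\circ$ as $g_1,\dots,g_{2n}$. By Lemma~\ref{lem:pairs}, each pair has $n-1$ of the other points on either side. So the pairs are $\{g_i,g_{i+n}\}$.

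Let $p_i$ be the midpoint of the semicircle of $\partial H(g_i)$ that bounds $H(g_i)\cap H(g_{i+n})$. Then $d(p_i,p_{i+n})=\Delta$ and $E\subseteq\{p_1,\dots,p_{2n}\}$. By (S1), $p_i$ is a point at which $H(g_i)$ supports $R$.

Project $R$ centrally to a planar convex body. The map that sends $g\in\partial R^\circ$ to the outer unit normal of the corresponding supporting half-plane is a homeomorphism onto the unit circle. Thus the $p_i$ are support points for distinct normals taken in cyclic order, and so they are themselves in cyclic order. Lemma~\ref{lem:far} gives a point of $\partial R$ within distance $\Delta$ of every point of $E$.

The closed sets $\{p\in\partial R:d(p,e)\le\Delta\}$, for $e$ extreme, therefore have the finite intersection property. By compactness they have a common point $p$. The disk of radius $\Delta$ about $p$ is convex and contains all extreme points of $R$, so it contains $R$.
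\end{proof}

\section{A body with one covering point}
We return to the Euclidean plane and describe a body by its curvature measure $h+h''$. The building blocks are those of Lassak's structure theory \cite{L1990}: pairs of opposite arcs whose radii add up to $1$, and angular gaps of size $\psi$, each with two edges of length $\tan(\psi/2)$. The checks of thickness and reducedness follow the method that Kominers \cite{Kom} used for a body with one gap. We use many gaps, all oriented the same way.

Let $k$ be a large odd integer. Define $\psi$, $\ell$ and $T$ by
\[
 k\psi+(k-1)\ell=\pi,\qquad \ell=\frac{\psi}{8},\qquad T=\tan\frac\psi2,
\]
so that $\ell\le T/4$. Put $\alpha_j=(j-1)(\psi+\ell)$ and $\beta_j=\alpha_j+\psi$. The interval $[0,\pi]$ splits into the gaps $(\alpha_j,\beta_j)$ for $1\le j\le k$, the intervals $I_j=[\beta_j,\alpha_{j+1}]$ for $1\le j<k$, and its two endpoints. Let $\gamma_j$ be the midpoint of the $j$th gap and $m_j$ the midpoint of $I_j$. Then $\gamma_{k+1-j}=\pi-\gamma_j$ and $m_{k-j}=\pi-m_j$. Set
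\[
 \kappa=\frac{T\sin(\psi/2)\sum_j\sin\gamma_j}{2\sin(\ell/2)\sum_j|\cos m_j|},
 \qquad r_j=\kappa\,\sgn(\cos m_j).
\]
Both sums are asymptotic to $2k/\pi$, so $\kappa\sim2\psi\to0$ as $k\to\infty$. Fix $k$ with $\kappa<\frac12$.

Let $\mu$ be the measure on $\mathbb R/2\pi\mathbb Z$ with density $\frac12+r_j$ on $I_j$, density $\frac12-r_j$ on $I_j+\pi$, and a mass $T$ at each of the points $\beta_j$ and $\alpha_j+\pi$. The two masses at $\beta_k=\alpha_1+\pi=\pi$ add up to $2T$. We have
\[
 \int u_\theta\,d\mu
 =4\sin\frac\ell2\sum_j r_ju_{m_j}+2T\sin\frac\psi2\sum_j v_{\gamma_j}=0.
\]
Here the second coordinate vanishes by symmetry, and the first by the choice of $\kappa$. By Minkowski's theorem \cite{Schneider}, there is a convex body $R_*$, unique up to translation, whose support function satisfies $h+h''=\mu$. Since $\mu$ is invariant under $\theta\mapsto-\theta$, the body $R_*$ is symmetric in a horizontal line.

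The measure $\mu$ vanishes on $(-\psi,\psi)$, so these normals belong to a single vertex $z$. Starting from $z$, the boundary consists alternately of edges and circular arcs, and it begins and ends with an edge. The edge with normal $u_\pi$ is called the \emph{base}. For $\theta\in I_j$, let $a(\theta)$ and $b(\theta)$ be the points of the arcs with normals $u_\theta$ and $-u_\theta$.

\begin{lemma}\label{lem:example}
The body $R_*$ has thickness $1$ and is reduced.
\end{lemma}

\begin{proof}
Let $W$ be the $\pi$-periodic function that equals $1$ on each $I_j$ and $\cos(\theta-\gamma_j)/\cos(\psi/2)$ on $[\alpha_j,\beta_j]$. Then $W+W''$ has density $1$ on each $I_j$, vanishes on the gaps, and has a mass $T$ at each end of each gap. So $W+W''=\mu+\mu(\cdot+\pi)$.

The width function of $R_*$ satisfies the same equation. The difference is a $\pi$-periodic solution of $f+f''=0$, and hence is zero. Thus the width is $W$, and the thickness is $1$.

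Let $K\subseteq R_*$ be a convex body with $\Delta(K)\ge1$. Wherever $W(\theta)=1$, we have
\[
 1\le h_K(\theta)+h_K(\theta+\pi)\le h(\theta)+h(\theta+\pi)=1,
\]
so $h_K(\theta)=h(\theta)$. This applies to $\theta=0$ and to the interior points of $I_j$ and $I_j+\pi$. In each of these directions the face of $R_*$ is a single point, which must then lie in $K$. So $K$ contains $z$ and, being closed, all the arcs. Their convex hull is $R_*$.
\end{proof}

\begin{theorem}\label{thm:unique}
The midpoint of the base is the only covering point of $R_*$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:normed} and Lemma~\ref{lem:example}, a covering point exists. It suffices to show that every other boundary point is at distance more than $1$ from some point of $R_*$.

\emph{(i) The arcs.} Fix $j<k$ and write $\beta=\beta_j$ and $\sigma=\frac12-r_j\in(0,1)$. Since the width is constant on $I_j$, we have $a(\theta)-b(\theta)=u_\theta$ there. The edge with normal $u_\beta$ runs from $x=a(\beta)-Tv_\beta$ to $a(\beta)$. For $\theta=\beta+\phi$ with $0\le\phi\le\ell$, we have $b(\theta)=b(\beta)+\sigma(u_\beta-u_\theta)$, and so
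\[
 x-b(\theta)=(1-\sigma+\sigma\cos\phi)\,u_\beta+(\sigma\sin\phi-T)\,v_\beta.
\]
Using $\phi\le T/4$, we obtain
\begin{align*}
 \|x-b(\theta)\|^2&=1+T^2-2\sigma(1-\sigma)(1-\cos\phi)-2T\sigma\sin\phi\\
 &\ge1+T^2-\tfrac14\phi^2-2T\phi\ \ge\ 1+\tfrac{31}{64}T^2.
\end{align*}
Thus no $b(\theta)$ is a covering point. By symmetry, no $a(\theta)$ is one either.

\emph{(ii) The edges other than the base.} For $j<k$ and $0<s\le T$, the point $a(\beta_j)-sv_{\beta_j}$ is at distance $\sqrt{1+s^2}>1$ from $b(\beta_j)$. The point with $s=0$ was treated in (i). The remaining edges other than the base are mirror images of these.

\emph{(iii) The base.} The vertex $z$ is at distance $1$ from the line of the base. By symmetry, the foot of the perpendicular from $z$ is the midpoint of the base. Every other point of the base is at distance more than $1$ from $z$.
\end{proof}

\section{Relation to the polygon theorems and the hyperbolic plane}\label{sec:relation}
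The polygons treated in \cite{Fab,Mus,Sag} have a common form (on the sphere, for $\Delta<\pi/2$). Each has an odd number $n$ of vertices, and the perpendicular from every vertex to the opposite side has length $\Delta$ and its foot on that side. List the vertices and the feet in cyclic order. Each vertex is then $n$ places from its own foot, so Lemma~\ref{lem:far} gives all three polygon theorems at once.

The hyperbolic theorem does not extend to all reduced bodies. In that setting, the width of $C$ for a supporting line is the largest distance of a point of $C$ from the line, and $\Delta(C)$ is the least width. The obstruction is the existence of long reduced rhombi, an observation that we credit to B\"or\"oczky, Freyer and S\'agmeister (see the discussion in \cite{Sag}). We include a short verification.

In the model $x_0^2-x_1^2-x_2^2=1$, $x_0>0$, a line is the zero set of
\[
 f=\lambda x_0+\xi x_1+\eta x_2,\qquad \xi^2+\eta^2-\lambda^2=1,
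\]
and $|f|$ is the hyperbolic sine of the distance to the line. If a line misses a convex body, then moving it along the common perpendicular until it supports the body strictly decreases all distances. So in computing $\Delta(C)$ we may use all lines with $f\ge0$ on $C$.

Fix $w>0$. For large $a>w$ define $b$ by $\cosh a\sinh b=\sinh w$; then $\cosh a>2\cosh b$. Let $C$ be the rhombus with vertices
\[
 P_\pm=(\cosh a,\pm\sinh a,0),\qquad Q_\pm=(\cosh b,0,\pm\sinh b).
\]
If $f\ge0$ at $Q_\pm$, then $|\eta|\le\lambda\coth b$. Hence $1\le\xi^2+\lambda^2/\sinh^2b$, and
\[
 \max f(P_\pm)=\lambda\cosh a+|\xi|\sinh a\ \ge\ \Bigl(\frac{\lambda}{\sinh b}+|\xi|\Bigr)\sinh w\ \ge\ \sinh w.
\]
On $C$, the function $f_0=x_0\sinh b-x_2\cosh b$ is non-negative and vanishes only at $Q_+$. Its maximum on $C$ is $\sinh w$, attained only at $P_\pm$. Thus $\Delta(C)=w$.

A convex body $K\subsetneq C$ misses a vertex, which by symmetry we may take to be $Q_+$ or $P_+$. If $Q_+\notin K$, then the line $f_0=0$ misses $K$, so $\Delta(K)<w$. If $P_+\notin K$, consider
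\[
 f_\xi=\sqrt{1-\xi^2}\,f_0+\xi x_1
\]
for small $\xi>0$. It is non-negative at the four vertices, and hence on $C$. It is less than $\sinh w$ on $K\cap\{x_1\le0\}$ by inspection, and on $K\cap\{x_1\ge0\}$ by compactness. Again $\Delta(K)<w$. So $C$ is reduced with thickness $w$, yet it lies in no disk of radius less than $a$.

\section{Concluding remarks}
Theorems~\ref{thm:normed} and~\ref{thm:sphere} settle Lassak's covering conjecture and its spherical analogue. Together with the rhombi above and the examples of \cite{L2003}, they decide the statement in all Euclidean spaces and in all three planes of constant curvature.

Two questions remain natural. The body $R_*$ has one covering point, but it has curved arcs; does every Euclidean reduced polygon have at least three, as the regular triangle does? And the hyperbolic rhombi are long and thin; does the covering property return for bodies that are reduced within the class of horocyclically convex bodies?

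\end{document}
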